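\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PC}{\mathbb{P}_c}
\newcommand{\PF}{\mathbb{P}_f}
\newcommand{\NCT}{\mathbf{NC}^2}
\newcommand{\detc}{\mathrm{det}_c}
\newcommand{\detf}{\mathrm{det}_f}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\nf}[1]{\langle #1\rangle}

\title{A Direct Construction of Short Proofs\\ for the Determinant Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hrube\v{s} and Tzameret showed that the multiplicativity of the $n\times n$
determinant, and its value on triangular matrices, can be derived from the ring
axioms by proofs of polynomial size and depth $O(\log^2 n)$, and hence by proofs
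of size $n^{O(\log n)}$ that use only formulas. Their argument starts from
proofs with division and transforms them by several general simulation theorems.

We prove the same theorem, over every commutative ring, by writing the proofs
down directly. There are no divisions to eliminate, no field extensions, and no
depth-reduction theorem. We work with truncated power series, where the product
of the Gaussian pivots is a shallow circuit that is easily shown to be
multiplicative. The one further fact needed is a degree bound for this product.
It follows because a formal perturbation of the shift matrix is similar to a
companion matrix.
\end{abstract}

\section{Introduction}

A recurring question in proof complexity is whether the properties of a function
can be proved with concepts no more complex than the function itself. The
determinant is a standard test case. It has circuits of polynomial size and
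depth $O(\log^2n)$ \cite{Ber84}, whereas the textbook proofs of
$\det(XY)=\det(X)\det(Y)$ use either exponentially long sums or a sequential
elimination process. For this reason, statements of linear algebra such as
$XY=I\rightarrow YX=I$ have long been studied as possible hard examples for
Frege systems \cite{BBP95,SC04}.

Soltys and Cook \cite{SC04} obtained polynomial-size extended Frege proofs of
these statements. Hrube\v{s} and Tzameret \cite{HT15} then brought the depth
down to $O(\log^2n)$, using the ring axioms alone. They first prove the
identities for a circuit with division gates. They then show that arbitrary
proofs can be homogenized, freed of divisions over a large field, moved from a
large field to a small one, and balanced in the manner of Valiant, Skyum,
Berkowitz and Rackoff \cite{VSBR83}. Tzameret and Cook \cite{TC21} made the
construction uniform and carried it out over the integers. They need no large
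fields, but they too eliminate divisions, homogenize and balance. These are the
only proofs of the theorem that we know of; later work such as \cite{KK23} takes
multiplicativity from them.

Hrube\v{s} and Tzameret left open whether their theorem has a direct proof
\cite[Section 2.1]{HT15}. We give one. Every circuit in it is an explicit
expression in matrix powers and iterated products, so it is shallow from the
outset. The paper is self-contained. It neither uses nor reproves the simulation
theorems of \cite{HT15}, which are of independent interest.

\subsection{Arithmetic proof systems}

We recall the systems of \cite{HT09,HT15}. Let $R$ be a commutative ring with
$1$. A \emph{circuit} is a directed acyclic graph with one output, whose leaves
are variables or elements of $R$ and whose other nodes are sum or product gates
with two ordered inputs. It is a \emph{formula} if it is a tree. Its \emph{size}
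counts its nodes, and its \emph{depth} is the length of a longest path. The
circuits $F+G$ and $F\cdot G$ are built from disjoint copies of $F$ and $G$. We
write $F\oplus G$ and $F\otimes G$ when the two subcircuits may overlap, and
$-F$ for $(-1)\cdot F$.

A proof is a sequence of equations, each an axiom or a consequence of earlier
ones. The axioms are $F=F$, commutativity and associativity of $+$ and $\cdot$,
\[
F\cdot(G+H)=F\cdot G+F\cdot H,\qquad F+0=F,\qquad F\cdot0=0,\qquad F\cdot1=F,
\]
and the true equations $a=b+c$ and $a=b\cdot c$ with $a,b,c\in R$. The rules are
symmetry, transitivity, and adding or multiplying two equations. In $\PF(R)$ all
equations are between formulas. In $\PC(R)$ they are between circuits, and there
are two more axioms, the \emph{sharing axioms} $F\oplus G=F+G$ and
$F\otimes G=F\cdot G$. The \emph{size} of a proof is the total size of its
circuits, and its \emph{depth} is the largest of their depths.

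\section{Overview of the result and the technique}

\subsection{Main theorem}

Let $n\ge2$. Let $X,Y$ be $n\times n$ matrices of distinct variables, and let
$Z$ be an upper or lower triangular matrix of variables $z_{ij}$. The
\emph{determinant identities} are
\begin{align}
\det(XY)&=\det(X)\cdot\det(Y),\label{eq:mult}\\
\det(Z)&=z_{11}\cdots z_{nn}.\label{eq:tri}
\end{align}
As in \cite{HT15}, the entries of $XY$ and the product in \eqref{eq:tri} are
formulas of depth $O(\log n)$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $R$ be any commutative ring, for instance any field.
\begin{enumerate}[(i)]
\item The determinant has a circuit $\detc$ for which \eqref{eq:mult} and
\eqref{eq:tri} have $\PC(R)$ proofs of size $n^{O(1)}$ and depth $O(\log^2n)$.
\item The determinant has a formula $\detf$ for which \eqref{eq:mult} and
\eqref{eq:tri} have $\PF(R)$ proofs of size $n^{O(\log n)}$.
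\end{enumerate}
\end{theorem}

Section \ref{sec:app} derives $XY=I\rightarrow YX=I$ from this theorem.

\subsection{The determinant as a power series and as a polynomial}

A matrix $A$ of truncated power series with constant term $I$ is inverted by a
geometric series. Hence the product $D(A)$ of its Gaussian pivots has shallow
division-free circuits. We let $\detc(X)$ be the coefficient of $t^n$ in
$D(I+tX)$, and we prove two facts.
\begin{enumerate}
\item $D(AB)=D(A)D(B)$ (Proposition \ref{prop:mult}). To see this, we change $I$
into $B$ one column at a time.
\item $D(I+sP+tQ)$ has no terms of degree $n+1,\dots,2n$ in $s,t$
(Proposition \ref{prop:degree}). To see this, we add the shift matrix $S$ to
$sP+tQ$. For $M=S+sP+tQ$, the matrix with columns $e_1,Me_1,\dots,M^{n-1}e_1$
has constant term $I$. So it can be inverted without division, and it conjugates
$M$ to a companion matrix, for which the degree bound can be read off.
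\end{enumerate}
Identity \eqref{eq:mult} is then the coefficient of $t^{2n}$ in
$D\bigl(I+t(X+Y)+t^2XY\bigr)=D(I+tX)D(I+tY)$.

\paragraph{Sources of the ideas.}
Expanding Gaussian elimination around $I$ is due to Strassen \cite{Str73}, and
the resulting product formula underlies the algorithms of Berkowitz \cite{Ber84}
and Chistov \cite{Chi85}. From \cite{HT15} we take the definition of the
determinant as a coefficient of a product of pivots, the use of the rank-one
update formula to obtain multiplicativity, and the passage from (i) to (ii). Our
proofs of the update formula and of multiplicativity differ from theirs.
Reduction to a companion matrix is Krylov's classical method. Kaltofen
\cite{Kal92} ran a Krylov method over power series at a specially chosen matrix
to compute determinants without division; see \cite{Vil26} for recent work on
that problem. Soltys \cite{Sol05} used companion matrices and invariance under
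similarity in feasible proofs of the Cayley--Hamilton theorem. What we add is
the use of the perturbed shift matrix to make the degree bound provable, and the
observation that the whole argument then fits in depth $O(\log^2n)$ as it
stands.

\section{Power series inside proofs}\label{sec:series}

This section checks that ordinary calculation with truncated series is available
in $\PC(R)$.

Call a circuit \emph{small} if it has size $n^{O(1)}$ and depth $O(\log^2n)$.
Call a $\PC(R)$ proof \emph{short} if it has $n^{O(1)}$ lines and all its
circuits are small. The implied constants never depend on $n$, on $R$, or on
running indices. The depth of a proof is a maximum over its lines, so a
concatenation of polynomially many short proofs is short. Substituting small
circuits for the variables of a short proof also gives a short proof.

Two kinds of steps will be used without comment. First, we may replace equals by
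equals inside a small circuit: go through its gates from the leaves up, using a
sharing axiom and adding or multiplying two equations at each gate. Second, the
way in which nodes are shared does not matter. Indeed, let $F^\bullet$ be the
formula obtained by unfolding $F$ into a tree. If $F,G$ are small and
$F^\bullet,G^\bullet$ coincide, the same procedure, applied to all pairs of
nodes with the same unfolding, gives a short proof of $F=G$.

All iterated sums and products, including powers, are bracketed as balanced
binary trees. The \emph{syntactic degree} is $0$ for a constant and $1$ for a
variable; at a sum gate we take the maximum, and at a product gate the sum.

\begin{lemma}\label{lem:const}
If $F$ and $G$ are small circuits of syntactic degree $O(1)$ that compute the
same polynomial, then $F=G$ has a short proof.
\end{lemma}

\begin{proof}
Let $d$ bound the syntactic degrees. There are $n^{O(1)}$ monomials $\mu$ of
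degree at most $d$ in the variables of $F$ and $G$. Fix a formula for each. For
a polynomial $f$ of degree at most $d$, let $\nf f$ be the formula
$\sum_\mu f_\mu\cdot\mu$, with zero coefficients included. It has depth
$O(\log n)$, and its shape does not depend on $f$.

The equation $a\cdot\mu=\nf{a\mu}$, for $a\in R$, is proved by deleting zero
terms. The equation $\nf f+\nf g=\nf{f+g}$ is proved by going up the common
tree, using $(a+b)+(a'+b')=(a+a')+(b+b')$ at each inner node. If
$\deg f+\deg g\le d$, we prove $\nf f\cdot\nf g=\nf{fg}$ by distributing into a
balanced double sum, rewriting each term in the form $a\cdot\mu$, and applying
the previous two equations. These proofs have polynomial size and depth
$O(\log n)$. Using them gate by gate, we prove $F=\nf f$ and $G=\nf f$, where
$f$ is the polynomial that both circuits compute.
\end{proof}

\paragraph{Series and matrices.}
Put $N=4n$. We calculate with polynomials in three symbols $s,t,\lambda$, modulo
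all monomials of degree greater than $N$. Formally, a \emph{series} $a$ is an
array of circuits $[\mu]a$, one for each monomial $\mu$ in $s,t,\lambda$ of
degree at most $N$, and
\[
[\mu](a+b):=[\mu]a+[\mu]b,\qquad
[\mu](ab):=\sum_{\mu_1\mu_2=\mu}[\mu_1]a\cdot[\mu_2]b .
\]
Thus $s,t,\lambda$ serve only as indices and never occur in a proof. We call
$[1]a$ the \emph{constant term}, and we regard a circuit as a series whose other
coefficients are $0$.

From now on a \emph{matrix} has at most $n$ rows and columns, and its entries
are series with small coefficients. This includes vectors and single series. An
equation between matrices stands for the $n^{O(1)}$ equations between their
coefficients. We write $e_i$ for the $i$th unit column.

One matrix addition or multiplication places $n^{O(1)}$ gates, in $O(\log n)$
layers, on top of the circuits for its arguments, which are shared and not
copied. A balanced sum or product of $O(n)$ matrices therefore adds $n^{O(1)}$
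gates and $O(\log^2n)$ layers. By an \emph{expression} we mean a nesting, to
bounded depth, of such sums and products and of the formation of submatrices and
block matrices. It follows that
\begin{center}
\emph{every expression in matrices again has small coefficients.}
\end{center}

Any fixed law of matrix algebra, such as associativity, distributivity, block
multiplication or the commutativity of scalars, has bounded syntactic degree
when the coefficients of its arguments are taken as variables. So it has a short
proof, by Lemma \ref{lem:const} and substitution. The same applies to
rearranging or distributing over a long sum, and to any true equation between
expressions whose coefficients contain no variables. We use these laws freely.

A square matrix $A$ is \emph{normalized} if $[1]A=I$ has a short proof. For such
a matrix, $A^{-1}$ denotes the expression
\[
A^{-1}:=\sum_{j=0}^N(I-A)^j .
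\]
A \emph{monomial substitution} $\varphi$ sends each of $s,t,\lambda$ to $0$ or
to a monomial of positive degree. It acts on series by
$[\nu]\varphi(a):=\sum_{\mu:\,\varphi(\mu)=\nu}[\mu]a$, and on matrices
entrywise.

\begin{lemma}\label{lem:series}
The following equations have short proofs.
\begin{enumerate}[(i)]
\item $A_1\cdots A_m=(A_1\cdots A_j)(A_{j+1}\cdots A_m)$, for square matrices of
equal dimension and $0\le j\le m=O(n)$.
\item $AA^{-1}=A^{-1}A=I$, for normalized $A$.
\item $\varphi(E(A_1,A_2,\dots))=E(\varphi(A_1),\varphi(A_2),\dots)$, for an
expression $E$ and a monomial substitution $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Pi_{ik}$ be the balanced product $A_{i+1}\cdots A_k$, with
$\Pi_{ii}=I$. We derive all the $O(m^3)$ equations $\Pi_{ik}=\Pi_{ij}\Pi_{jk}$,
for $i\le j\le k$, in order of increasing $k-i$. We may assume $i<j<k$. By
definition $\Pi_{ik}=\Pi_{il}\Pi_{lk}$ for a midpoint $l$. If $j<l$, two earlier
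equations give
\[
\Pi_{il}\Pi_{lk}=(\Pi_{ij}\Pi_{jl})\Pi_{lk}=\Pi_{ij}(\Pi_{jl}\Pi_{lk})
=\Pi_{ij}\Pi_{jk}.
\]
The case $j>l$ is symmetric, and the case $j=l$ is the definition.

(ii) Let $B=I-A$, so that $[1]B=0$. By (i), $B^{j+1}=B^jB=BB^j$. For
$j=1,\dots,N+1$ in turn we derive $[\mu]B^j=0$ for all $\mu$ of degree less than
$j$: each summand of $[\mu](B^{j-1}B)$ has a factor already proved to be $0$.
Hence $B^{N+1}=0$. Both $AA^{-1}$ and $A^{-1}A$ now equal
$\sum_{j=0}^N(B^j-B^{j+1})=I$.

(iii) Since $\varphi$ does not lower degrees, it is an endomorphism of the
truncated polynomial ring. So $\varphi(A+B)=\varphi(A)+\varphi(B)$ and
$\varphi(AB)=\varphi(A)\varphi(B)$ are true identities of syntactic degree at
most $2$ in the coefficients of $A$ and $B$, and Lemma \ref{lem:const} proves
them. Apply them to the polynomially many operations in $E$, one at a time.
\end{proof}

By (iii) with $s,t,\lambda\mapsto0$, products and inverses of normalized
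matrices are normalized. By (ii), normalized factors can be cancelled, and
$(AB)^{-1}A=B^{-1}$ has a short proof for normalized $A,B$.

\section{Computing the determinant}\label{sec:det}

The calculations in this section and the next are to be read as descriptions of
$\PC(R)$ proofs. Each matrix in them is an explicit expression in the given
matrices, and so has small coefficients. Each step is supplied by Section
\ref{sec:series} or by an earlier equation. Each induction derives a list of
polynomially many equations between such expressions, one after another, with
the given matrices fixed throughout. The resulting proofs are therefore short.

\subsection{The determinant as a power series}

Write $A^{(k)}$ for the upper left $k\times k$ block of a matrix $A$, and
$u^{(k)}$ for the first $k$ entries of a vector $u$. The \emph{last pivot} of a
normalized $k\times k$ matrix
\begin{equation}\label{eq:block}
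A=\begin{pmatrix}A'&c\\ r&a\end{pmatrix},\qquad A'=A^{(k-1)},
\end{equation}
is the series $\delta(A):=a-r(A')^{-1}c$. For $k=1$ the blocks $A',c,r$ are
empty and $\delta(A)=a$. Define
\[
D(A):=\delta(A^{(1)})\,\delta(A^{(2)})\cdots\delta(A^{(k)}),
\]
with $D=1$ for the empty matrix. This is an expression in $A$, so it has small
coefficients and commutes with monomial substitutions. Each pivot is normalized,
and hence so is $D(A)$. If $A$ is triangular, then $r=0$ or $c=0$ in each pivot,
and so
\begin{equation}\label{eq:Dtri}
D(A)=a_{11}\cdots a_{kk}\qquad\text{for triangular normalized }A.
\end{equation}

The last pivot can be recognized as follows. For a row $h$ and a series $d$,
\begin{equation}\label{eq:test}
hA=d\,e_k\T\quad\text{implies}\quad h_k\,\delta(A)=d.
\end{equation}
Indeed, the column $w=\binom{-(A')^{-1}c}{1}$ satisfies $Aw=\delta(A)e_k$, and
we multiply the premise by $w$.

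\begin{lemma}\label{lem:rankone}
Let $A$ be a normalized $n\times n$ matrix, $v$ a row, and $u$ a column such
that $[1]u=0$ has a short proof. Then there is a short proof of
\[
D(A+uv)=D(A)\,(1+vA^{-1}u).
\]
\end{lemma}

\begin{proof}
Put $\sigma_0=1$ and $\sigma_k=1+v^{(k)}(A^{(k)})^{-1}u^{(k)}$. It suffices to
prove
\begin{equation}\label{eq:step}
\sigma_{k-1}\,\delta\bigl((A+uv)^{(k)}\bigr)=\delta(A^{(k)})\,\sigma_k
\qquad(1\le k\le n),
\end{equation}
because $D((A+uv)^{(k)})=D(A^{(k)})\sigma_k$ then follows by induction on $k$.

Fix $k$ and drop the superscript $(k)$. Partition $A$ as in \eqref{eq:block},
write $v=(v',v_k)$ and $\delta=\delta(A)$, and set
\[
p=\bigl(-r(A')^{-1},\,1\bigr),\qquad q=\bigl(v'(A')^{-1},\,0\bigr),\qquad
\alpha=pu,\qquad \beta=v_k-v'(A')^{-1}c .
\]
Then
\[
pA=\delta e_k\T,\qquad qA=v-\beta e_k\T,\qquad 1+qu=\sigma_{k-1}.
\]
Hence $p(A+uv)=\delta e_k\T+\alpha v$ and
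$q(A+uv)=\sigma_{k-1}v-\beta e_k\T$. Eliminating $v$ gives
\[
(\sigma_{k-1}p-\alpha q)(A+uv)=(\sigma_{k-1}\delta+\alpha\beta)\,e_k\T .
\]
The last entry of $\sigma_{k-1}p-\alpha q$ is $\sigma_{k-1}$. So by
\eqref{eq:test}, the left side of \eqref{eq:step} equals
$\sigma_{k-1}\delta+\alpha\beta$.

For the right side, note that $(\delta q+\beta p)A=\delta v$. Multiplying by
$A^{-1}u$ and adding $\delta$ gives
$\sigma_{k-1}\delta+\alpha\beta=\delta\sigma_k$.
\end{proof}

\begin{proposition}\label{prop:mult}
For normalized $n\times n$ matrices $A$ and $B$, the equation $D(AB)=D(A)D(B)$
has a short proof.
\end{proposition}

\begin{proof}
Let $B_j$ have the first $j$ columns of $B$ and the last $n-j$ columns of $I$.
It is normalized, and $B_j=B_{j-1}+u_je_j\T$, where $u_j=(B-I)e_j$ has constant
term $0$. Also $AB_j=AB_{j-1}+(Au_j)e_j\T$ and
$(AB_{j-1})^{-1}Au_j=B_{j-1}^{-1}u_j$. Thus Lemma \ref{lem:rankone} gives
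\[
D(B_j)=D(B_{j-1})\,\rho_j\qquad\text{and}\qquad D(AB_j)=D(AB_{j-1})\,\rho_j
\]
with the same factor $\rho_j=1+e_j\T B_{j-1}^{-1}u_j$. Since $D(B_0)=D(I)=1$,
induction on $j$ gives $D(AB_j)=D(A)D(B_j)$. Take $j=n$.
\end{proof}

\subsection{The determinant as a polynomial}

Define the small circuit
\[
\detc(X):=[t^n]\,D(I+tX).
\]
By the Schur complement formula, $D(A)$ evaluates to the usual determinant of
$A$ in the truncated ring, so $\detc$ computes the determinant polynomial. The
formal proofs make no use of this fact. They rely on the following degree bound.

\begin{proposition}\label{prop:degree}
Let $P,Q$ be $n\times n$ matrices whose entries are small circuits. If
$n<i+j\le2n$, then there is a short proof of
\[
[s^it^j]\,D(I+sP+tQ)=0 .
\]
\end{proposition}

\begin{proof}
Let $S$ be the shift matrix, with $Se_k=e_{k+1}$ for $k<n$ and $Se_n=0$. Put
\[
M=S+sP+tQ,\qquad K=\bigl(e_1\mid Me_1\mid\cdots\mid M^{n-1}e_1\bigr).
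\]
The constant term of $K$ is $(e_1\mid Se_1\mid\cdots\mid S^{n-1}e_1)=I$, so $K$
is normalized. Let $b=K^{-1}M^ne_1$. Comparing columns gives
$MK=K(S+be_n\T)$, and therefore
\[
(I+\lambda M)\,K=K\,(I+\lambda S+\lambda be_n\T).
\]
Apply $D$, use Proposition \ref{prop:mult} on both sides, and cancel $D(K)$.
Since $D(I+\lambda S)=1$ by \eqref{eq:Dtri}, Lemma \ref{lem:rankone} yields
\[
D(I+\lambda M)=D(I+\lambda S+\lambda be_n\T)
=1+\lambda e_n\T(I+\lambda S)^{-1}b
=1+\lambda\sum_{k=0}^{n-1}(-\lambda)^kb_{n-k}.
\]
The substitution $\lambda\mapsto0$ fixes $M$, and hence fixes $b$ by Lemma
\ref{lem:series}(iii). That is, the coefficients of $b$ at monomials containing
$\lambda$ are provably $0$. Consequently
\begin{equation}\label{eq:lambda}
[\mu]\,D(I+\lambda M)=0\qquad\text{whenever $\lambda^{n+1}$ divides $\mu$.}
\end{equation}

Now consider $G=D(I+sP+tQ+\lambda S)$. The substitution $\lambda\mapsto0$ takes
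$G$ to $D(I+sP+tQ)$. The substitution
$(s,t,\lambda)\mapsto(\lambda s,\lambda t,\lambda)$ takes $G$ to
$D(I+\lambda M)$, and $s^it^j$ is the only monomial that it sends to
$s^it^j\lambda^{i+j}$. The latter has degree $2(i+j)\le N$, so it survives the
truncation. By Lemma \ref{lem:series}(iii) and \eqref{eq:lambda},
\[
[s^it^j]\,D(I+sP+tQ)=[s^it^j]\,G=[s^it^j\lambda^{i+j}]\,D(I+\lambda M)=0.
\qedhere
\]
\end{proof}

\section{Concluding the main theorem}\label{sec:conclude}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (i), identity \eqref{eq:mult}.} Put $P=X+Y$ and $Q=XY$. Then
$(I+tX)(I+tY)=I+tP+t^2Q$, so Proposition \ref{prop:mult} gives
\begin{equation}\label{eq:final}
[t^{2n}]\,D(I+tP+t^2Q)=\sum_{k=0}^{2n}[t^k]D(I+tX)\cdot[t^{2n-k}]D(I+tY).
\end{equation}
Apply Proposition \ref{prop:degree} to the pairs $(0,X)$ and $(0,Y)$. It shows
that every term on the right with $k\ne n$ is $0$. The remaining term is
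$\detc(X)\cdot\detc(Y)$.

By the substitution $(s,t,\lambda)\mapsto(t,t^2,0)$, the left side of
\eqref{eq:final} equals
\[
\sum_{j=0}^n\,[s^{2n-2j}t^j]\,D(I+sP+tQ).
\]
The $j$th monomial here has degree $2n-j$, so by Proposition \ref{prop:degree}
every term with $j<n$ is $0$. By the substitution $s\mapsto0$, the remaining
term equals $[t^n]D(I+tQ)$, which is $\detc(XY)$.

\smallskip
\emph{Part (i), identity \eqref{eq:tri}.} Let $\pi_0=1$ and
$\pi_k=(1+tz_{11})\cdots(1+tz_{kk})$. By \eqref{eq:Dtri},
$\detc(Z)=[t^n]\pi_n$. For $j,k\ge1$, Lemma \ref{lem:series}(i) gives
\[
[t^j]\pi_k=[t^j]\pi_{k-1}+\bigl([t^{j-1}]\pi_{k-1}\bigr)\cdot z_{kk}.
\]
By induction on $k$ we obtain $[t^j]\pi_k=0$ for $k<j\le N$, and
$[t^k]\pi_k=z_{11}\cdots z_{kk}$. Take $k=n$. Any other bracketing of the
product, of depth $O(\log n)$, is proved equal to the balanced one by applying
Lemma \ref{lem:series}(i) at each of its gates.

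\smallskip
\emph{Part (ii).} Let $\detf:=(\detc)^\bullet$, and replace every circuit $F$ in
the proofs from part (i) by its unfolding $F^\bullet$. A sharing axiom becomes
an instance of $F=F$. Every other axiom or rule becomes an instance of the same
axiom or rule in $\PF(R)$. Unfolding commutes with substitution, so the last
lines become \eqref{eq:mult} and \eqref{eq:tri} for $\detf$. There are
$n^{O(1)}$ lines, each of size $2^{O(\log^2n)}=n^{O(\log n)}$.
\end{proof}

\section{Applications}\label{sec:app}

The inversion principle is known to follow from the determinant identities
\cite{SC04,HT15}. We include a derivation that needs no cofactor expansion.

\begin{corollary}
If the equations $XY=I$ are allowed as additional axioms, then $YX=I$ has a
short $\PC(R)$ proof, and a $\PF(R)$ proof of size $n^{O(\log n)}$.
\end{corollary}

\begin{proof}
We use substitution instances of Theorem \ref{thm:main}(i). From $XY=I$ we get
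$\detc(X)\detc(Y)=1$. Fix $i,j$, and put $u=(YX-I)e_j$ and $T=I+ue_i\T$. Then
$Xu=0$, so $XT=X$ and $\detc(X)\detc(T)=\detc(X)$. Multiplying by $\detc(Y)$
gives $\detc(T)=1$.

Let $w$ agree with $u$ in positions $1,\dots,i-1$ and be $0$ elsewhere. Since
$e_i\T w=0$,
\[
T=\bigl(I+(u-w)e_i\T\bigr)\bigl(I+we_i\T\bigr).
\]
The first factor is lower triangular and the second is upper triangular, so
$\detc(T)=1+u_i$. Hence $u_i=0$, which is the $(i,j)$ entry of the equation
$YX-I=0$. Unfolding gives the $\PF(R)$ proof.
\end{proof}

Over $GF(2)$, sums and products are Boolean connectives and equality is logical
equivalence. As observed in \cite{HT15}, a short proof is then a polynomial-size
$\NCT$-Frege proof, and its unfolding is a quasipolynomial-size Frege proof. We
thus recover these propositional upper bounds for the determinant identities and
for $XY=I\rightarrow YX=I$.

\end{document}
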